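\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title[Symplectic automorphisms of complex surfaces]{Symplectic automorphisms of prime order on compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garbagnati and Sarti determined the invariant and coinvariant lattices of a symplectic automorphism of odd prime order $p$ of a K3 surface. We classify the coinvariant lattices for every prime $p$ and every compact complex surface with $p_g>0$ which is not of general type. Up to copies of $A_{p-1}$, the lattice is zero or belongs to one of two explicit series, and all these lattices occur. For $p\geq 11$ the classification holds for all surfaces with $p_g>0$. For translations on elliptic surfaces we read off both lattices from the multiple fibres, and we deduce the complete list of coinvariant lattices for complex homotopy K3 surfaces.
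\end{abstract}

\maketitle

\section{Introduction}

Nikulin proved in \cite{N1} that a symplectic automorphism of prime order $p$ of a K3 surface has $p\leq 7$, and that its action on the second cohomology depends only on $p$. Let $\Omega_p$ be its coinvariant lattice, that is, the orthogonal complement of the invariant lattice. Morrison \cite{Mor} described the case $p=2$. Garbagnati and Sarti \cite{GS1} computed both lattices for $p=3,5,7$ and identified $\Omega_3$ with the Coxeter--Todd lattice. For complex K3 surfaces the description has since been completed, for abelian groups in \cite{GS2} and for all finite groups by Hashimoto \cite{Ha}. There are analogues for hyperk\"ahler manifolds \cite{Mon} and for K3 surfaces in positive characteristic \cite{OS}, \cite{WZ}. All these results concern varieties with trivial canonical class.

Here we remove the assumption that the surface is a K3 surface. An automorphism of a compact complex surface $X$ with $p_g>0$ is called symplectic if it fixes every holomorphic two-form. Every prime now occurs as an order. We define two series of lattices $\Omega_{p,n}\subset M_{p,n}$ of rank $(p-1)n$; the four K3 lattices are $\Omega_p=\Omega_{p,24/(p+1)}$. The main result, Theorem \ref{main}, says that the coinvariant lattices of symplectic automorphisms of order $p$ on surfaces not of general type are exactly
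$$
A_{p-1}^{\,s},\qquad \Omega_{p,n}\oplus A_{p-1}^{\,s},\qquad M_{p,n}\oplus A_{p-1}^{\,s}\qquad (s\geq 0).
$$
Surfaces of general type give no further lattices if $p\geq 11$. For $p=5,7$ the same is true outside finitely many families of minimal surfaces. For $p=2$ it is false, and for $p=3$ we do not know.

The principal case is that of a translation on an elliptic surface. The surface need not be projective or have a section, and the answer can differ from the one for its Jacobian, even in rank. Theorem \ref{trans} gives the coinvariant and the invariant lattice in terms of the multiple fibres. As an application we list the coinvariant lattices of the complex surfaces homotopy equivalent to a K3 surface. Chen \cite[\S3]{Ch} asked whether an action of order $p$ on a homotopy K3 surface with the fixed point data of a symplectic automorphism must act on cohomology like one. For $p=3,5,7$ the answer is no, even for holomorphic actions.

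Several ingredients are known. The equidistribution of the component numbers of a torsion section is due to Miranda \cite{Mi}. The definition of $\Omega_{p,n}$ is an instance of Construction B over $\Z/p\Z$ (cf. \cite{LS}), and a uniform treatment of the four K3 lattices is given by Farb and Looijenga \cite{FL}. Symplectic automorphisms of elliptic surfaces were studied through the canonical map by Du and Liu \cite{DL}, with a view to zero-cycles. Catanese, Liu and Sch\"utt \cite{CLS} discovered that such an automorphism can be numerically trivial when $\chi(\mathcal O_X)>0$, which is the case of a zero coinvariant lattice. Our estimates for surfaces of general type follow the method of Beauville \cite{Be}.

Section \ref{prel} collects elementary properties of the coinvariant lattice, and section \ref{latt} introduces the two series. In section \ref{ell} we determine which rational combinations of fibre components are integral classes. The main theorem is stated and proved in section \ref{mainsec}. Section \ref{appl} treats homotopy K3 surfaces and groups of composite order, and section \ref{final} discusses the remaining surfaces of general type.

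\section{Preliminary results}\label{prel}

Throughout, $X$ is a connected compact complex surface with $p_g>0$. We put $\chi=\chi(\mathcal O_X)$ and $\Lambda=H^2(X,\Z)/\mathrm{torsion}$. Root lattices are negative definite, a root is a vector of square $-2$, and determinants are taken in absolute value.

\begin{defi}
An automorphism $\sigma$ of $X$ is symplectic if it acts trivially on $H^0(X,K_X)$. Its coinvariant lattice is $\Omega=(\Lambda^\sigma)^\perp$. If $\sigma$ has prime order $p$, we write $\rk\Omega=(p-1)k$.
\end{defi}

\begin{lemma}\label{basic}
Let $\sigma$ be symplectic of order $p$. Then $\Omega$ is even and negative definite, and
\begin{equation}\label{det}
(1-\sigma)\Omega^\vee\subset\Omega,\qquad \det\Omega\cdot|H^1(\langle\sigma\rangle,\Lambda)|=p^k .
\end{equation}
Moreover $\Omega$ is the direct sum of the coinvariant lattice of the minimal model and of copies of $A_{p-1}$.
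\end{lemma}

\begin{proof}
The real parts of the holomorphic two-forms, together with an invariant K\"ahler class if $b_1$ is even, span a maximal positive subspace. So $\Omega$ is negative definite. It is even because it is orthogonal to the characteristic class $K_X$.

The projection $\Lambda\to\Omega^\vee$ is onto, so $(1-\sigma)\Omega^\vee=(1-\sigma)\Lambda\subset\Omega$. This subgroup has index $p^k$ in $\Omega^\vee$, and $H^1(\langle\sigma\rangle,\Lambda)=\Omega/(1-\sigma)\Lambda$. This proves \eqref{det}, for any unimodular lattice in place of $\Lambda$.

Finally, $\sigma$ acts on the unique minimal model and permutes the total transforms of the exceptional curves. These are orthogonal classes of square $-1$, and each orbit of length $p$ contributes $A_{p-1}$.
\end{proof}

We use the following facts from \cite[\S4, \S10]{N1}. An isometry of prime order $p$ of the K3 lattice whose coinvariant lattice is negative definite, of rank at most $18$ and without roots is induced by a symplectic automorphism of a K3 surface. In that case $p\leq7$, and the coinvariant lattice $\Omega_p$ depends only on $p$ and has $k=24/(p+1)$.

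\section{The lattices $M_{p,n}$ and $\Omega_{p,n}$}\label{latt}

We realize $A_{d-1}$ as $\{(y_0,\dots,y_{d-1})\in\Z^d:\sum y_s=0\}$ with the form $-\sum y_s^2$. Its dual consists of the rational vectors of sum zero whose coordinates are all congruent modulo $\Z$. For $y\in A_{d-1}^\vee$ put
$$
[y]=y_0\bmod\Z\ \in\ \tfrac1d\Z/\Z,\qquad \rho(y)=\frac1d\sum_{s=0}^{d-1}s\,y_s .
$$
The isometry $(y_s)\mapsto(-y_{d-1-s})$ preserves $\rho$ and changes the sign of $[y]$. For this reason the signs of the classes $[y]$ will never matter.

\begin{lemma}\label{normal}
Let $A=\bigoplus_jA_{d_j-1}$, let $A\subset M\subset A^\vee$, and let $\lambda:M\to\Q/\Z$ be a homomorphism which on $A$ equals $\sum_ju_j\rho(y^j)$, with $u_j$ prime to $d_j$. Then $\ker\lambda$ is isometric to $\{y\in M:\sum_j\rho(y^j)\in\Z\}$.
\end{lemma}

\begin{proof}
Permutations of the coordinates within a summand preserve $M$. Using the permutations $s\mapsto u_js \bmod d_j$ we reduce to $u_j=1$. Then $\lambda-\sum\rho(y^j)$ is a character of $M/A$, hence has the form $\sum v_j[y^j]$ with $v_j\in\Z$. The cyclic shift $(y_s)\mapsto(y_{s+1})$ adds $y_0$ to $\rho$, so suitable shifts remove this character.
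\end{proof}

\subsection{The two series}
An integer $n\geq3$ is \emph{admissible} for $p$ if it is divisible by $4$ when $p=2$, by $3$ when $p=3$, and by $(p-1)/2$ when $p\geq5$. Then $n(p+1)/12$ is an integer. Let $\kappa=(\kappa_1,\dots,\kappa_n)$ be $(1,\dots,1)$ if $p=2$. If $p$ is odd, let $\kappa$ contain each of $1,\dots,(p-1)/2$ equally often.

\begin{defi}
For admissible $n$ we put
\begin{align*}
M_{p,n}&=\{(y^1,\dots,y^n)\in(A_{p-1}^\vee)^n:\ ([y^1],\dots,[y^n])\in\Z\cdot\kappa/p\},\\
\Omega_{p,n}&=\{y\in M_{p,n}:\ \rho(y^1)+\dots+\rho(y^n)\in\Z\}.
\end{align*}
\end{defi}

Let $\gamma^j$ have first $\kappa_j$ coordinates $\kappa_j/p-1$ and remaining coordinates $\kappa_j/p$. Then $M_{p,n}=A_{p-1}^n+\Z\gamma$, and
\begin{equation}\label{gamma}
\rho(\gamma^j)=-\frac{(\gamma^j)^2}{2}=\frac{\kappa_j(p-\kappa_j)}{2p},\qquad \sum_j\rho(\gamma^j)=\frac{n(p+1)}{12}.
\end{equation}
So $M_{p,n}$ is even of determinant $p^{n-2}$, and $\Omega_{p,n}$ has index $p$ in it and determinant $p^n$. In each nonzero class of $M_{p,n}/A_{p-1}^n$ the shortest vectors have square $-n(p+1)/6$. Hence, if $n(p+1)>12$, the roots of $M_{p,n}$ are those of $A_{p-1}^n$, and $\Omega_{p,n}$ has no roots.

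For example $M_{2,4}=D_4$ and $M_{3,3}=E_6$. Also $\Omega_{2,n}=D_n^+(2)$, where the unimodular lattice $D_n^+$ is even exactly when $8\mid n$.

\subsection{Lattices of small rank}

\begin{lemma}\label{small}
Let $\Omega$ be an even negative definite lattice of rank $(p-1)k$. Let $\sigma$ be an isometry with $\sigma^p=1$, without nonzero fixed vectors, and with $(1-\sigma)\Omega^\vee\subset\Omega$.
\begin{enumerate}
\item If $p\leq5$, $k\leq24/(p+1)$ and $\det\Omega=p^k$, then $\Omega$ is $A_{p-1}^k$ or $\Omega_p$.
\item Suppose that $p=2$ and $k\leq4$, or $p\in\{3,7\}$ and $k\leq3$, or $11\leq p\leq19$ and $k\leq1$. Then $\Omega$ is $A_{p-1}^k$, or, for the corresponding prime, one of $M_{2,4}$, $M_{3,3}$, $M_{7,3}$, $\Omega_7$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Omega^\vee/\Omega$ is a quotient of $\Omega^\vee/(1-\sigma)\Omega^\vee\cong(\Z/p\Z)^k$. In all cases $\rk\Omega\leq18$ and $\rk\Omega+k\leq21$. So $\Omega$ embeds primitively in the K3 lattice \cite[Corollary 1.12.3]{N2}.

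Let $R$ be the sublattice generated by the roots. Write $\sigma=wh$, where $w$ lies in the Weyl group of $R$ and $h$ preserves a system of positive roots. Then $h^p=1$. Since $h$ acts trivially on $\Omega^\vee/\Omega$, it extends to the K3 lattice by the identity on $\Omega^\perp$. It fixes the sum of the positive roots, so its coinvariant lattice has no roots. If $h\neq1$, this lattice is $\Omega_p$, and comparing ranks gives $\Omega=\Omega_p$.

If $h=1$, then $R$ has full rank, and each irreducible component of $R$ satisfies the hypotheses made on $\Omega$. A component of rank $(p-1)k'$ is therefore $p$-elementary of determinant at most $p^{k'}$, with equality only for $A_{p-1}$. This proves (1).

In (2) it follows that $R$ is $A_{p-1}^k$, $D_4$ or $E_6$. The last two have no proper even overlattices. A nonzero isotropic vector in the discriminant group of $A_{p-1}^k$ exists only for $(p,k)=(2,4),(3,3),(7,3)$. Up to order and signs it is $(1,1,1,1)$, $(1,1,1)$, $(1,2,3)$ respectively, and it generates a maximal isotropic subgroup.
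\end{proof}

\section{Elliptic fibrations and torsion sections}\label{ell}

Let $f:X\to C$ be a relatively minimal elliptic fibration with $\chi>0$ over a curve of genus $g$. Let $E$ be a general fibre and $F\in\Lambda$ its class. We refer to \cite[Chapter V]{BHPV} for the following facts.

Let $J\to C$ be the Jacobian fibration, with zero section $o$, and let $L$ be its Hodge bundle. Then $\deg L=\chi$ and $f_*K_X=K_C\otimes L$. We have $e(X)=12\chi$, $b_1(X)=2g$ and $p_g=\chi-1+g$, and $K_X$ is a rational multiple of $F$ in $\Lambda$. Near a non-multiple fibre, $X$ is isomorphic to $J$. A fibre of multiplicity $m_c>1$ has type $m_cI_b$ with $b\geq0$, and $J$ has type $I_b$ there. A base change of degree $m_c$ gives an \'etale cover of a neighbourhood of this fibre. The cover is the minimal model of the pull-back of $J$, with central fibre $I_{m_cb}$.

The group $\cT$ of torsion sections of $J$ is the group of monodromy invariants in $H_1(E,\Q/\Z)$. It acts on $X$ by translations, which are symplectic. Conversely, a symplectic automorphism of finite order which is the identity on $C$ acts trivially on $L$, so it is such a translation.

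\subsection{Integral classes supported on fibres}
Fix a finite set $B\subset C$ containing the critical values and one regular value $c_0$. Put $U=C\setminus B$ and $X_U=f^{-1}(U)$. For $c\in B$ write $f^*c=m_cF_c$, where $m_c$ is the multiplicity, and let $m$ be the least common multiple of the $m_c$. Let $D_c$ be the free group on the components $\Theta$ of $F_c$, and put
$$
\widehat D_c=\{x\in D_c\otimes\Q:\ x\cdot\Theta\in\Z\text{ for all }\Theta\},\qquad \Phi_c=\widehat D_c/(D_c+\Q F_c).
$$
For $\theta\in H^1(X_U,\Q/\Z)$ let $\res_c\theta=\sum\theta(\mu_\Theta)\Theta\in D_c\otimes\Q/\Z$, where $\mu_\Theta$ is a meridian of $\Theta$. The Gysin sequence
\begin{equation}\label{gysin}
H^1(X_U,\Q/\Z)\xrightarrow{\ \res\ }\bigoplus_{c\in B}D_c\otimes\Q/\Z\longrightarrow H^2(X,\Q/\Z)
\end{equation}
shows that a $\Q$-divisor $\sum x_c$ has its class in $\Lambda$ if and only if it reduces to $\res\theta$ for some $\theta$. In particular $\res_c\theta\in\widehat D_c/D_c$.

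The restriction of $\theta$ to $E$ is $\delta\mapsto\tau\cdot\delta$ for a unique $\tau\in\cT$. Since $U$ is an open curve, the Leray spectral sequence shows that every $\tau$ arises, from a class $\theta$ of the same order. It also shows that $\tau$ determines $\theta$ up to a class pulled back from $U$. So $\res_c$ induces a homomorphism $\varphi_c:\cT\to\Phi_c$.

\begin{lemma}\label{phi}
(1) Let $F_c=\sum_{i\in\Z/b\Z}\Theta_i$ be of type $I_b$, $b\geq1$, with vanishing cycle $\delta_c$. Identify $\Phi_c$ with $\frac1b\Z/\Z$ by $\sum a_i\Theta_i\mapsto a_i-a_{i-1}$. Then $\varphi_c(\tau)=\pm\tau\cdot\delta_c$, and translation by $\tau$ rotates the polygon by the fraction $\pm m_c\varphi_c(\tau)$ of a full turn.

(2) If $F_c$ is additive, then $\varphi_c(\tau)$ is, up to sign, the class of any $x$ with $x\cdot\Theta=(\tau-o)\cdot\Theta$ for all $\Theta$. Moreover $\varphi_c$ is injective.
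\end{lemma}

\begin{proof}
(1) Near a node, the difference of the meridians of the two branches is the vanishing cycle. On a Tate curve, translation by $\tau$ rotates the polygon by the fraction $\pm\tau\cdot\delta_c$. We apply this to the polygon $I_{m_cb}$, which winds $m_c$ times around $F_c$.

(2) The map $\varphi_c$ can be computed over a punctured disc, so we may take $X=J$. There are an integer $\nu>0$, a vertical $\Q$-divisor $x$ and a function $h$ with divisor $\nu(\tau-o-x)$. The monodromy of $h^{1/\nu}$ is a class $\theta$ with residue $-x$. By the definition of the Weil pairing it corresponds to $\pm\tau$. Thus $\varphi_c(\tau)$ records the component met by $\tau$, and torsion sections inject into the component group of an additive fibre.
\end{proof}

\begin{lemma}\label{detect}
Let $G\subset\cT$ be a subgroup and $\tau\in\cT$. If $\varphi_c(\tau)\in\varphi_c(G)$ for all $c$, then $\tau\in G$. Moreover $f_0=F/m$ is a primitive element of $\Lambda$.
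\end{lemma}

\begin{proof}
If there is an additive fibre, we use Lemma \ref{phi}(2). Otherwise the $j$-invariant is not constant. The monodromy group then has finite index in $SL_2(\Z)$, and $C$ maps onto the corresponding compact modular curve. Every cusp is attained, so every primitive class in $H_1(E,\Z)$ is a vanishing cycle. Choose a basis $\delta_1,\delta_2$ with $G=\langle\delta_1/a,\delta_2/b\rangle$. The conditions $\tau\cdot\delta_i\in G\cdot\delta_i$ for $i=1,2$ say that $\tau\in G$.

The class $F/m$ is an integral combination of the $F_c$. Suppose that $aF\in\Lambda$, and choose $\theta$ with residue $aF_{c_0}$. By the first part with $G=0$, the class $\theta$ is pulled back from $U$. Its values $r_c$ on small loops around the points of $B$ have sum zero. They satisfy $r_{c_0}=a$ and $m_cr_c=0$ for $c\neq c_0$. Hence $ma\in\Z$.
\end{proof}

We put $W=f_0^\perp/\Z f_0$. This is an even unimodular lattice of signature $(2p_g,2p_g+8\chi)$.

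\subsection{The contribution of one fibre}
Let $G\subset\cT$, and let $d$ be the order of the group of permutations it induces on the components of $F_c$. Put $D_c^0=\{x\in\widehat D_c:\sum_{\sigma\in G}\sigma x=0\}$. Fix a component $\Theta_0$ of multiplicity one in $F_c$.

\begin{lemma}\label{local}
Assume that $d>1$, and that $F_c$ is multiplicative or $|G|$ is prime. Let $l$ be the number of orbits of length $d$ among the components. There is an isometry
$$
D_c^0\cong\{(y^1,\dots,y^l)\in(A_{d-1}^\vee)^l:\ [y^1]=\dots=[y^l]\}
$$
under which the coefficient of $\Theta_0$ is $\sum\rho(y^i)$ and the kernel of $D_c^0\to\Phi_c$ is $A_{d-1}^l$. If $m_c$ is prime to $|G|$, the image of $D_c^0$ in $\Phi_c$ is $\varphi_c(G)$.
\end{lemma}

\begin{proof}
Let $F_c$ be of type $I_b$, so that $b=dl$. For $x=\sum a_i\Theta_i$ put $z_i=a_i-a_{i-1}$. Then $x\cdot\Theta_i=z_{i+1}-z_i$ and $x^2=-\sum z_i^2$. Put $y^i_s=z_{i+ls}$ for $1\leq i\leq l$ and $0\leq s<d$. The condition $\sum\sigma x=0$ means that each $y^i$ has sum zero and that $\sum a_i=0$. The latter equation reads
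$$
a_0=\frac1b\sum_{i=1}^biz_i=\sum_{i=1}^l\rho(y^i).
$$
With Lemma \ref{phi}(1), this proves the multiplicative case.

Now let $F_c$ be additive, so that $d=|G|\in\{2,3\}$. By Lemma \ref{phi}(2) the image of $D_c^0$ contains $\varphi_c(G)\neq0$. So it suffices to find an isometry with the stated coefficient of $\Theta_0$ for which $A_{d-1}^l\subset D_c+\Q F_c$. Let $\sigma$ generate $G$. The types $III$ and $IV$ have the intersection matrices of $I_2$ and $I_3$, and need no further argument.

For $IV^*$ let $\Theta_s$, $s\in\Z/3\Z$, be the simple components and $\Xi_s$ the adjacent double ones. On divisors with $\sum\sigma^ix=0$, the substitution $\Theta_s\mapsto\Theta'_{2s}$, $\Xi_s\mapsto-\Theta'_{2s+3}$ is an isometry onto the corresponding space for a fibre $\sum\Theta'_i$ of type $I_6$. It preserves the integrality conditions. It turns coefficients all congruent to $1/3$ into coefficients congruent to those of $F_c/3$. So this case follows from that of $I_6$.

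For $I_b^*$ and $III^*$ consider the divisors $u=\Theta-\sigma\Theta$, one for each pair of interchanged components. Exactly two pairs have odd multiplicity; call their divisors $u_0=\Theta_0-\sigma\Theta_0$ and $u_1$. With suitable signs the $u_i$ form a Dynkin diagram $D_l$, with form multiplied by two and with fork $u_0,u_1$. Here $l=3$ for $III^*$, and $l=2$ or $l=2+b/2$ for $I_b^*$. Let $\epsilon_i=(1,-1)$ generate the $i$-th copy of $A_1$, and map
$$
u_0\mapsto-\epsilon_1-\epsilon_2,\qquad u_i\mapsto\epsilon_i-\epsilon_{i+1}\quad(1\leq i<l).
$$
Then $D_c^0$ maps onto the vectors $\sum\eta_i\epsilon_i$ with all $\eta_i\in\Z$ or all $\eta_i\in\frac12+\Z$. The coefficient of $u_0$ is $-\frac12\sum\eta_i=\sum\rho(y^i)$. Finally $A_1^l$ is generated by the $u_i$ and by $(u_0+u_1)/2$, which is congruent to $F_c/2$ modulo $D_c$.
\end{proof}

\subsection{Sections of prime order}
Let $t\in\cT$ have order $p$. Let $l_c$ be the number of orbits of length $p$ of the translation by $t$ on the components of the fibre \emph{of $J$} over $c$. Thus $l_c>0$ exactly when $\varphi_c(t)\neq0$.

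\begin{lemma}[cf. \cite{Mi}]\label{count}
The number $n=12\chi/(p+1)$ is admissible and equals $\sum l_c$. If $p\geq5$ and $1\leq a\leq(p-1)/2$, the $l_c$ with $\varphi_c(t)=\pm a/p$ have sum $2n/(p-1)$.
\end{lemma}

\begin{proof}
If $p\geq5$ there are no additive fibres, and $(J,t)$ is induced by a map $C\to X_1(p)$ of some degree $d$. The universal curve has $(p-1)/2$ fibres $I_1$ and $(p-1)/2$ fibres $I_p$, one for each value $\pm a/p$. A point of ramification index $l$ above one of the latter gives a fibre $I_{pl}$ with the same value. So each sum is $d$, and $12\chi=d(p^2-1)/2$. The case $n=2$ would give $p=5$, $d=1$ and $p_g=0$.

If $p\leq3$, the translation preserves local nowhere vanishing two-forms on $J$. Its fixed points are therefore isolated with determinant one. It acts trivially on $H^*(J,\mathcal O_J)$, so there are $n$ fixed points by the holomorphic Lefschetz formula. The topological Lefschetz formula on each fibre gives $12\chi-n=p\sum l_c$.
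\end{proof}

Suppose that $p\mid m_c$ and $\varphi_c(t)=0$. Choose $\theta$ of order $p$ corresponding to $t$, and define $w_c\in\frac1p\Z/\Z$ by $\res_c\theta=w_cF_c$. Since $p\mid m_c$, this does not depend on $\theta$.

If $F_c$ is smooth, it arises by a logarithmic transformation along a point $v/m_c$ of order $m_c$, where $v\in H_1(E,\Z)$. The meridian is then homologous to $\pm v$ modulo $m_c$, so $w_c=\pm t\cdot v$. Thus $w_c=0$ exactly when $t\in\langle v/m_c\rangle$, that is, when the translation fixes $F_c$ pointwise.

\section{Surfaces with a symplectic automorphism of prime order}\label{mainsec}

\begin{theorem}\label{main}
Let $X$ be a compact complex surface with $p_g>0$, and let $\sigma$ be a symplectic automorphism of prime order $p$. If $X$ is of general type, assume that $p\geq11$, or that $p=7$ and $p_g\neq3$, or that $p=5$ and $p_g\geq53$. Then $\Omega$ is isometric to one of
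$$
A_{p-1}^{\,s},\qquad\Omega_{p,n}\oplus A_{p-1}^{\,s},\qquad M_{p,n}\oplus A_{p-1}^{\,s},
$$
with $s\geq0$ and $n$ admissible. If $X$ is not of general type, one can take $n=12\chi/(p+1)$ in the last two cases. Conversely, for every prime $p$ each of these lattices occurs on a surface which is not of general type.
\end{theorem}

The next theorem tells which lattice occurs for a translation. By Proposition \ref{moving} it applies to every symplectic automorphism of order $p$ of a minimal properly elliptic surface if $\chi\geq3$, or if $\chi>0$ and $p\geq7$.

\begin{theorem}\label{trans}
Let $f:X\to C$ be as in section \ref{ell}, and let $\sigma$ be the translation by a section $t$ of order $p$. Put $n=12\chi/(p+1)$ and $\ell=\sum_{p\mid m_c}l_c$. If $\ell=0$, put $w=\sum_{p\mid m_c}(m/m_c)w_c\in\Q/\Z$. Then $\Omega$ is given by the table
$$
\begin{array}{ll|c|c|c}
&&\Omega&N&\varepsilon\\ \hline
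{\rm(a)}&p\nmid m&\Omega_{p,n}&M_{p,n}&p\\
{\rm(b)}&p\mid m,\ \ell=0,\ w=0&M_{p,n}&M_{p,n}&1\\
{\rm(c)}&p\mid m,\ \ell=0,\ w\neq0&A_{p-1}^n&M_{p,n}&p\\
{\rm(d)}&\ell>0&A_{p-1}^{n-\ell}&A_{p-1}^{n-\ell}&1
\end{array}
$$
and $\Lambda^\sigma\cong H(\varepsilon)\oplus T$. Here $T$ is any even lattice of signature $(2p_g,\,2p_g+8\chi-\rk N)$ whose discriminant form is opposite to that of $N$. The lattice $H$ is unimodular of signature $(1,1)$. It has the parity of $\Lambda$ unless $p=\varepsilon=2$; then it is even exactly in case {\rm(a)} with $\chi$ even.
\end{theorem}

For an elliptic K3 surface with a section of order $p$, case (a) gives $\Omega_p\cong\Omega_{p,24/(p+1)}$ and the invariant lattices of \cite{GS1}.

\subsection{Translations}

\begin{proof}[Proof of Theorem \ref{trans}]
Let $N$ be the coinvariant lattice of $W$. By Lemma \ref{phi}, $\sigma$ moves the components of $F_c$ exactly when $c$ lies in
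$$
B'=\{c\in B:\ \varphi_c(t)\neq0,\ p\nmid m_c\}.
$$

\emph{Step 1: the lattice $N$.} By the Leray spectral sequence, $\sigma$ acts trivially on $H^2(X_U,\Q)$. So $\Omega\otimes\Q$ lies in the span of the fibre components, and
$$
N\otimes\Q\cong\Omega\otimes\Q=\bigoplus_{c\in B'}D_c^0\otimes\Q\cong A_{p-1}^{n-\ell}\otimes\Q .
$$
An element $x=\sum x_c$ of this space belongs to $N$ if and only if $x\in\Lambda+\Q f_0$. By Lemma \ref{local}, $N$ contains $A_{p-1}^{n-\ell}$.

Let $x\in N$. Then $x_c\in D_c^0$, and \eqref{gysin} gives $\tau\in\cT$ such that $\varphi_c(\tau)$ is the class of $x_c$ for $c\in B'$ and is zero for $c\notin B'$. Lemmas \ref{local} and \ref{detect} show that $\tau\in\langle t\rangle$. If $\ell>0$, some $c\notin B'$ has $\varphi_c(t)\neq0$. Then $\tau=0$, and so $N=A_{p-1}^{n-\ell}$. If $\ell=0$, the residue of a class $\theta$ corresponding to $t$ is congruent modulo $\bigoplus(D_c+\Q F_c)$ to an element of $\bigoplus D_c^0$. So $\tau=t$ occurs, and Lemma \ref{count} gives $N\cong M_{p,n}$.

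\emph{Step 2: the lattice $\Omega$.} Define $\lambda:N\to\Q/\Z$ by $x+\lambda(x)f_0\in\Lambda$. Then $\Omega=\ker\lambda$. Let $a_c(x)$ be the coefficient of $\Theta_0$ in $x_c$. If $x\in A_{p-1}^{n-\ell}$, then $x_c-a_c(x)F_c\in D_c$. Since $F_c=(m/m_c)f_0$, we get
$$
\lambda(x)=-\sum_{c\in B'}\frac m{m_c}\,a_c(x)\qquad(x\in A_{p-1}^{n-\ell}).
$$
If $p\nmid m$, Lemmas \ref{local} and \ref{normal} give (a). If $p\mid m$, every factor $m/m_c$ in this sum is divisible by $p$. So $\lambda$ vanishes on $A_{p-1}^{n-\ell}$, which gives (d).

Suppose that $p\mid m$ and $\ell=0$. Take $\theta$ of order $p$ corresponding to $t$. Its residue is represented by $\gamma+\sum_{c\in B}r_cF_c$ for certain $r_c\in\Q$, and $\lambda(\gamma)=\sum(m/m_c)r_c$. The terms with $p\mid m_c$ have sum $w$. For the other $c$ we have $r_c+a_c(\gamma)\in\frac1p\Z$ and $p\mid m/m_c$. Hence
$$
\lambda(\gamma)=w-\sum_{c\in B'}\frac m{m_c}\,a_c(\gamma).
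$$
For odd $p$, each term of the last sum is an integer by \eqref{gamma}. For $p=2$ we have $a_c(\gamma)=l_c/4$ and the $m_c$ are odd. The sum is then congruent to $mn/4$, which is an integer. So $\lambda(\gamma)=w$, and (b) and (c) follow.

\emph{Step 3: the invariant lattice.} Choose $x\in\Lambda$ with $x\cdot f_0=1$, and put $y=\sum_{i=0}^{p-1}\sigma^ix$. Since $y\cdot f_0=p$, we have $f_0\cdot\Lambda^\sigma=\varepsilon\Z$ with $\varepsilon\in\{1,p\}$. If $\varepsilon=1$ we take $x$ invariant, and $H=\langle f_0,x\rangle$ splits off $\Lambda^\sigma$. If $\varepsilon=p$, then $\langle f_0,y\rangle=H(p)$ with $H$ unimodular. Both $f_0$ and $y$ pair with $\Lambda^\sigma$ into $p\Z$, so this sublattice splits off too.

In both cases the complement is $(f_0^\perp)^\sigma/\Z f_0=W^\sigma$, which has the invariants required of $T$. Comparing determinants gives $\varepsilon=[N:\Omega]$, as in the table. An indefinite $p$-elementary lattice of rank at least three is unique in its genus \cite[Chapter 15, Theorem 19]{CS}, so any such $T$ can be used.

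The parity of $\Lambda$ is that of $x^2$, and $x\cdot y\equiv x^2\pmod2$ for odd $p$. If $p=\varepsilon=2$, the discriminant bilinear form of $M_{2,n}$ is alternating. So $H$ is even exactly when the discriminant bilinear form of $\Omega$ is alternating, that is, when $\Omega(1/2)$ is even. This holds only for $\Omega=D_n^+(2)$ with $8\mid n$.
\end{proof}

\subsection{Automorphisms which move the base}
Let $f:X\to C$ be as in section \ref{ell}. Suppose that $\sigma$ is symplectic of order $p$, preserves the fibration, and acts nontrivially on $C$. Put $\mathcal K=K_C\otimes L$.

\begin{lemma}\label{fixedfibre}
Let $c\in C$ be a fixed point. Then $e(F_c^\sigma)\geq0$. If $\sigma$ acts nontrivially on the fibre $L_c$, then $m_c=1$ and $e(F_c^\sigma)>0$. This is so if $c$ is not a base point of $\mathcal K$, and then $F_c^\sigma$ consists of exactly $12/(p+1)$ points.
\end{lemma}

\begin{proof}
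An automorphism of a fibre has non-negative Lefschetz number. This number is positive if the fibre is additive or if the action on its $H^1$ is nontrivial.

Choose a coordinate $u$ at $c$ with $\sigma^*u=\zeta u$. If $m_c>1$, the lifts of the powers of $\sigma$ to the \'etale cover $s^{m_c}=u$ form a cyclic group of order $pm_c$. If $\sigma$ is nontrivial on $L_c$, a generator acts nontrivially on $H^1$ of the central fibre, so it has a fixed point. But its $p$-th power is a nontrivial deck transformation. This contradiction shows that $m_c=1$.

If $c$ is not a base point, there is an invariant form $\omega=du\wedge\eta$, where $\eta$ generates $L$ near $c$. So $\sigma$ acts on $L_c$ by $\zeta^{-1}$, and $\omega$ has no zeros near $F_c$. The fixed points are therefore isolated with determinant one; let $\nu$ be their number. The minimal resolution of the quotient carries a nowhere vanishing two-form near its central fibre $F'$. It is thus relatively minimal, $F'$ is not multiple, and its Hodge bundle is generated by $\omega/d(u^p)=\eta/pu^{p-1}$. Comparing discriminants gives $p\,e(F')=e(F_c)+12(p-1)$. On the other hand $e(F')=(e(F_c)-\nu)/p+p\nu$. Hence $\nu=12/(p+1)$.
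\end{proof}

\begin{prop}\label{moving}
In this situation $\chi\leq2$ and $p\leq5$. If $\chi=2$, then $\Omega$ is $A_{p-1}^k$ or $\Omega_p$. If $\chi=1$, it is $A_{p-1}^k$ or $M_{p,12/(p+1)}$, and $p\leq 3$.
\end{prop}

\begin{proof}
Let $r$ be the number of fixed points on $C$. The traces of $\sigma$ on $H^1(X)$ and $H^3(X)$ equal $2-r$, so the Lefschetz formula reads
\begin{equation}\label{lef}
pk=12\chi+4g-4+2r-e(X^\sigma).
\end{equation}

\emph{Case 1: $\mathcal K$ has a base point $P$.} By Riemann--Roch, $L=\mathcal O(P)$. So $\chi=1$, $g\geq1$, and the moving part of $|\mathcal K|$ is $|K_C|$. The automorphism fixes $P$ and acts trivially on $|K_C|$. Hence either $p=2$ and $r=2g+2$, or $p=3$, $g=1$ and $r=3$.

In the first case Lemma \ref{fixedfibre} and \eqref{lef} give $k\leq4$. In the second, the invariant form near $F_P$ is $u\,du\wedge\eta$, so $\sigma$ is nontrivial on $L_P$. Then $e(X^\sigma)>6$ and $k\leq3$. We conclude by Lemma \ref{small}(2).

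\emph{Case 2: $\mathcal K$ has no base point.} Then $\mathcal K$ descends to a line bundle on $C/\sigma$ with $p_g$ sections. As $\deg\mathcal K=2p_g-\chi<2p_g$, this bundle has degree $p_g-1$. So $(p-2)(p_g-1)=2-\chi$ and $C/\sigma\cong\PP^1$. The possibilities are
$$
(\chi,g)=(2,0),\qquad(\chi,p)=(2,2),\qquad(\chi,g,p)=(1,2,3).
$$
Here $r=2+2g/(p-1)$, and $X^\sigma$ consists of $12r/(p+1)$ points. By \eqref{lef}, $k=24/(p+1)$ in the first two cases and $k=4$ in the third. Also $p+1$ divides $12$, and $p=11$ would give $\rk\Omega=20>b_2^-=19$. So $p\leq5$.

By Lemma \ref{small}(1) it remains to prove that $\det\Omega=p^k$. It suffices to show that $H^1(G,W)=0$, where $G=\langle\sigma\rangle$. Indeed, by \eqref{det} the coinvariant lattice of $W$ then has determinant $p^k$. It contains $\Omega$ with finite index, and $\det\Omega\leq p^k$.

We first remove the multiple fibres, which are permuted freely by Lemma \ref{fixedfibre}. Near a fibre $m_cI_b$, the fibration can be deformed to one with a smooth multiple fibre and nodal fibres \cite[Chapter I]{FM}. We do this at one fibre of each orbit and transport it by $G$. Let $X^\circ$ be the complement of neighbourhoods of the resulting smooth multiple fibres. The image of $H_2(X^\circ,\Z)$ in $\Lambda$ is $f_0^\perp$, so $W$ is the quotient of $H_2(X^\circ,\Z)$ by its radical. Filling in trivial torus fibrations equivariantly gives a smooth $G$-manifold $X'\to C$ without multiple fibres, with the same fixed points and the same $W$. If there were no multiple fibres we take $X'=X$. As in the proof of Lemma \ref{detect}, either there is an additive fibre or the vanishing cycles generate $H_1(E,\Z)$. So $H_1(X',\Z)=H_1(C,\Z)$, and $\Lambda'=H^2(X',\Z)$ is torsion free.

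Consider the multiplicative spectral sequence in Tate cohomology \cite[VII.10]{Br}
$$
\widehat H^a(G,H^b(X',\Z))\ \Longrightarrow\ \widehat H_G^{a+b}(X')=\widehat H_G^{a+b}(X^\sigma).
$$
Its limit vanishes in odd degrees. The analogous sequence for $C$ degenerates because $C$ has a fixed point, and the two sequences have the same rows $b=0,1$. The map $\widehat H^*_G(C)\to\widehat H_G^*(X')$ is injective, since $X^\sigma\to C^\sigma$ is onto. It is therefore injective on the $E_\infty$ terms as well. This has two consequences: no nonzero differential ends in the rows $0,1$, and $F$ is nonzero in $\widehat H^0(G,\Lambda')$.

By the first consequence, the row $b=2$ consists of permanent cycles. By Tate duality \cite[VI.7]{Br} it pairs perfectly with itself into the top row, which contains no boundaries. So this row survives entirely, and $H^1(G,\Lambda')=0$. By the second consequence and the same duality, some invariant class has degree prime to $p$ on $F$. As in Step 3 of the previous proof, an invariant unimodular plane containing $F$ splits off $\Lambda'$, with complement $W$. Hence $H^1(G,W)=0$.
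\end{proof}

\subsection{Surfaces with $\chi=0$}

\begin{prop}\label{zero}
If $X$ is minimal and $\chi=0$, then $\Omega\cong A_{p-1}^k$.
\end{prop}

\begin{proof}
If $X$ is a torus, then $\rk\Omega\leq3$ and Lemma \ref{small}(2) applies. Otherwise $X$ has an invariant elliptic fibration $f:X\to C$ whose reduced fibres are smooth. Then $R^1f_*\C=\cL\oplus\overline\cL$ for a unitary local system $\cL$ of rank one, and $H^0(K_X)=H^{1,0}(C,\cL)$. By the Leray spectral sequence, $\Omega\otimes\C$ is the non-invariant part of $H^1(C,\cL)\oplus H^1(C,\overline\cL)$. If $\sigma$ is the identity on $C$, it is trivial on $\cL$, and $\Omega=0$.

Otherwise let $g'$ be the genus of $C/\sigma$. The eigenspace of $H^1(C,\cL)$ for a character $\psi\neq1$ is the cohomology of a unitary local system of rank one on $C/\sigma$, with singularities at the branch points. Let $\alpha_i\in(0,1)\cap\frac1p\Z$ be its nonzero local exponents. If there are none, then $h^{1,0}_\psi=h^{0,1}_\psi$. If there are some, Riemann--Roch gives
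$$
h^{1,0}_\psi=g'-1+\sum\alpha_i,\qquad h^{0,1}_\psi=g'-1+\sum(1-\alpha_i).
$$
By assumption $h^{1,0}_\psi=0$ for all $\psi\neq1$.

If $p=2$, the two numbers agree. If $p\geq5$, then $\sigma$ acts trivially on $H^1$ of each invariant fibre. The exponents of $\psi^{-1}$ are then the $1-\alpha_i$, so $h^{0,1}_\psi=0$. In both cases $\Omega=0$. If $p=3$ and there are exponents, then $g'=0$ and $\sum\alpha_i=1$, so $h_\psi^{0,1}\leq1$. Thus $k\leq2$, and Lemma \ref{small}(2) applies.
\end{proof}

\subsection{Surfaces of general type}

\begin{prop}\label{general}
Let $X$ be minimal of general type. If $p\geq11$, then $\rk\Omega\leq19$. If $p=7$ and $p_g\neq3$, then $\rk\Omega\leq23$. If $p=5$, then $p_g\leq52$.
\end{prop}

\begin{proof}
Write $K=K_X$. Noether's formula gives
\begin{equation}\label{rank}
\rk\Omega\leq h^{1,1}-1\leq10p_g+9-K^2 .
\end{equation}
This is at most $18$ if $p_g=1$, so let $p_g\geq2$. A smooth model $Y$ of $X/\sigma$ has the same two-forms as $X$. Hence $Y$ is not ruled, and the canonical map of $X$ factors through that of $Y$.

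Suppose that the canonical image is a surface, so $p_g\geq3$. Either $Y$ maps to it with degree at least two, or it is not ruled and has degree at least $2p_g-4$ \cite[\S1]{Be}. In both cases
\begin{equation}\label{surf}
K^2\geq p(2p_g-4).
\end{equation}

Otherwise $K\equiv a\Gamma+Z$, where $\Gamma$ is an irreducible general member of a pencil, $Z\geq0$ and $a\geq p_g-1$. If $\sigma$ moves $\Gamma$, then $a\geq p(p_g-1)$ and $K\Gamma\geq2$, so $K^2\geq2p(p_g-1)$. If not, $\sigma$ acts on the normalization of $\Gamma$, which has genus at least two, with quotient of positive genus. A cyclic cover cannot have exactly one branch point, so the Hurwitz formula gives $K\Gamma+\Gamma^2\geq2(p-1)$. Moreover $K\Gamma\geq a\Gamma^2$ and $K^2\geq aK\Gamma$. In either case
\begin{equation}\label{pencil}
K^2\geq2(p-1)(p_g-1)^2/p_g .
\end{equation}

Insert \eqref{surf} and \eqref{pencil} in \eqref{rank}. For $p\geq11$ we get the bounds $53-12p_g\leq17$ and $49-10p_g-20/p_g\leq19$. For $p=7$ we get $37-4p_g$, which is at most $21$ if $p_g\geq4$, and $33-2p_g-12/p_g\leq23$.

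Let $p=5$. We use the Miyaoka--Yau inequality $K^2\leq9(p_g+1)$. In the case of \eqref{surf} it gives $p_g\leq29$. If $\Gamma^2>0$, then $K^2\geq a^2$ and $p_g\leq11$. If $\sigma$ moves $\Gamma$, or if $K\Gamma\geq10$, then $K^2\geq10(p_g-1)$ and $p_g\leq19$.

In the remaining case $\Gamma^2=0$, $K\Gamma=8$, and $\sigma$ has two fixed points on $\Gamma$. The horizontal part $S$ of the fixed locus is smooth with $S\Gamma=2$, so $KS+S^2\geq-4$. Invariant two-forms vanish to order at least four along $S$. Thus $Z-4S$ is effective and vertical, and $KS\geq2a+4S^2$. It follows that $5KS\geq2a-16$ and
$$
K^2\geq8a+4KS\geq(48a-64)/5 .
$$
With $a\geq p_g-1$ this gives $p_g\leq52$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{basic} we may assume that $X$ is minimal. For surfaces of general type we apply Proposition \ref{general} and Lemma \ref{small}(2). For K3 surfaces we have $\Omega=\Omega_p\cong\Omega_{p,24/(p+1)}$. If $\chi=0$ we apply Proposition \ref{zero}. By the Enriques--Kodaira classification, the remaining surfaces are properly elliptic with $\chi>0$. Their fibration is unique, so Theorem \ref{trans} or Proposition \ref{moving} applies.

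For the converse let $n$ be admissible, and put $\chi=n(p+1)/12$. We construct a Jacobian fibration $J$ with this $\chi$, with $p_g>0$, and with a section $t$ of order $p$. For $p\geq5$ we pull back the universal curve along a map of degree $2n/(p-1)$ to $X_1(p)$. For $p\leq3$ we take a line bundle $L$ of degree $\chi$ on an elliptic curve, general sections $a_i$ of $L^i$, and the equation
\begin{equation}\label{weier}
y^2=x(x^2+a_2x+a_4)\quad(p=2),\qquad y^2+a_1xy+a_3y=x^3\quad(p=3).
\end{equation}
By Theorem \ref{trans}, translation by $t$ on $J$ gives $\Omega_{p,n}$. After a logarithmic transformation along the point $t$ of one smooth fibre it gives $M_{p,n}$. A translation on a torus gives the zero lattice. Blowing up $s$ free orbits adds $A_{p-1}^s$. \qed

\section{Homotopy K3 surfaces and groups of composite order}\label{appl}

\begin{cor}\label{homotopy}
The coinvariant lattices of the symplectic automorphisms of prime order on compact complex surfaces homotopy equivalent to a K3 surface are exactly the following:
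$$
\begin{array}{ll}
p=2:&\Omega_{2,8}=E_8(2);\\
p=3:&\Omega_{3,6},\quad M_{3,6},\quad A_2^k\ \ (0\leq k\leq6);\\
p=5:&\Omega_{5,4},\quad M_{5,4},\quad A_4^k\ \ (2\leq k\leq4);\\
p=7:&\Omega_{7,3},\quad M_{7,3},\quad A_6^k\ \ (2\leq k\leq3).
\end{array}
$$
For $p=3,5,7$ the lattice $A_{p-1}^{24/(p+1)}$ occurs for an automorphism with the same fixed points and tangent representations as a symplectic automorphism of a K3 surface.
\end{cor}

\begin{proof}
By Kodaira \cite{Ko}, the surfaces in question are the K3 surfaces and the minimal elliptic surfaces over $\PP^1$ with $\chi=2$ and one or two multiple fibres, of odd and coprime multiplicities. On the latter, $\sigma$ cannot move the base: by Lemma \ref{fixedfibre} it would permute the multiple fibres freely.

So Theorem \ref{trans} applies with $n=24/(p+1)$, and admissibility forces $p\leq7$. At most one multiplicity is divisible by $p$, and none if $p=2$. Lemma \ref{count} therefore gives $\ell\leq6,2,1$ for $p=3,5,7$.

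For existence, perform one logarithmic transformation of multiplicity $p$ on an elliptic K3 surface with a section $t$ of order $p$. At a fibre $I_{p\ell}$ with $\varphi_c(t)\neq0$ this gives case (d). Such fibres exist for all the above values of $\ell$. For $p=3$ take \eqref{weier} over $\PP^1$, with a zero of $a_3$ of order $\ell$. For $p=5$ take a double cover of $X_1(5)$ with two branch points, ramified or not over a cusp of width five. For $p=7$ take the universal curve.

At a smooth fibre we get case (b) or (c), according as the chosen point of order $p$ lies in $\langle t\rangle$ or not. In case (c) the automorphism acts freely near the new fibre, so the fixed points are unchanged.
\end{proof}

Since $\Omega_p$ has no roots, the last assertion answers the question of \cite[\S3]{Ch} in the negative. It may be compared with the alternative between Nikulin type and Coxeter type in \cite{FL}.

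Case (a) of Theorem \ref{trans} extends to larger groups. If $\chi\geq3$, then $K_C\otimes L$ is very ample, so every finite symplectic group is a subgroup $G$ of $\cT$. If $|G|>4$, there are no additive fibres by Lemma \ref{phi}(2).

Let $\nu$ be the exponent of $G$. Each element $\delta$ of order $\nu$ in $H_1(E,\Z/\nu\Z)$ defines a character $\tau\mapsto\tau\cdot\delta$ of $G$. Let $\pi(\psi)$ be the proportion of these elements which define $\psi$ or $-\psi$. Any two embeddings of $G$ in $(\Z/\nu\Z)^2$ differ by an automorphism of $(\Z/\nu\Z)^2$, so $\pi$ depends only on $G$.

\begin{prop}
Let $G\subset\cT$ have order prime to $m$, and assume that there are no additive fibres. Let $\psi_1,\psi_2,\dots$ be a list of nonzero characters of $G$, of orders $d_1,d_2,\dots$, in which each pair $\pm\psi$ of order $d$ is represented $12\chi\pi(\psi)/d$ times. Then $(\Lambda^G)^\perp$ is isometric to
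$$
\Big\{y\in\bigoplus_jA_{d_j-1}^\vee:\ ([y^j])_j=(\psi_j(\tau))_j\text{ for some }\tau\in G,\ \ \sum_j\rho(y^j)\in\Z\Big\}.
$$
In particular it depends only on $G$ and $\chi$.
\end{prop}

\begin{proof}
Lemmas \ref{normal}, \ref{detect} and \ref{local} hold for $G$. So Steps 1 and 2 of the proof of Theorem \ref{trans}(a) give this description, where a fibre $I_b$ whose character $\varphi_c|_G$ has order $d$ contributes $b/d$ summands. It remains to count these summands.

Let $\Gamma\subset SL_2(\Z)$ be generated by the monodromy and $-1$, and fix a primitive class $\delta_0$. The sum of the indices $b$ above a cusp of $\Gamma$ is proportional to the width of the cusp. This width is the number of cosets $\Gamma h$ for which $h\delta_0$ represents the cusp. Since $\sum b=12\chi$, the fibres with character $\pm\psi$ have total index $12\chi$ times the proportion of cosets for which $h\delta_0$ defines $\pm\psi$. This proportion is $\pi(\psi)$, because $SL_2(\Z)$ acts transitively on the elements of order $\nu$ in $(\Z/\nu\Z)^2$.
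\end{proof}

\section{Final remarks}\label{final}

1. For $p=2$, Theorem \ref{main} does not extend to surfaces of general type. Let $X$ be the bidouble cover of the plane branched along two general cubics and a line. It has $K^2=p_g=1$ and is simply connected \cite{Ca}. The involution whose quotient is the K3 double plane branched along the two cubics is symplectic. It fixes nine points and a curve of genus two. By \cite[Proposition 2.4]{Ed}, the number of summands of the $\Z[\sigma]$-module $\Lambda$ isomorphic to the sign representation is $b_1(X^\sigma)=4$. So \eqref{det} gives $2^k/\det\Omega=16$, whereas $p^k/\det\Omega$ is $1$ or $p^2$ for every lattice in Theorem \ref{main}.

2. We have not classified the lattices of surfaces of general type for $p=2,3$, for $p=5$ with $p_g\leq52$, or for $p=7$ with $p_g=3$. In the last two cases $K^2\leq9\chi$ is bounded, so the minimal surfaces concerned form finitely many families.

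\end{document}
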